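\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Det}{\mathop{\rm Det}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Ai}{\mathop{\rm Ai}\nolimits}

\title{\bf Exact solution of the type 0A black hole matrix model with Ramond-Ramond flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the type 0A matrix model deformed by Wilson lines, a proposed dual of the
supersymmetric two-dimensional black hole, with arbitrary Ramond-Ramond flux and
independent couplings for the two gauge groups. Its partition function obeys a closed
system of non-abelian Toda equations, whose solution is fixed by the known free energy of
the undeformed flux vacua. At the black hole radius we solve the system exactly,
including all non-perturbative terms. The dependence on the couplings is an elementary factor times the gap
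probability of the confluent hypergeometric kernel, which is a Painlev\'e V $\tau$
function. The singularity found earlier in the genus expansion is replaced by a
Tracy-Widom transition. At large coupling the Wilson line has the scaling predicted by the
black hole geometry.
\end{abstract}

\section{Introduction}

The matrix model of Kazakov, Kostov and Kutasov \cite{KKK} describes the two-dimensional
bosonic string with a condensate of winding modes, and is conjectured to be dual to
Witten's black hole \cite{Witten}. Its partition function obeys the Toda equation, which
can be integrated genus by genus starting from the undeformed free energy.

The conjecture was extended to the type 0A string \cite{newhat} in \cite{GKPS}. Without
Ramond-Ramond (RR) flux, Yin \cite{Yin} found two Toda hierarchies and studied the free
energy at genus zero and one. Park and Suyama \cite{PS} included a flux $f$ and separate
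Wilson line couplings for the two gauge groups. They gave a free field realization, but
solved the resulting equations only for $f=0$ and equal couplings $\lambda$. At the black
hole radius $R=1/2$ they computed the first orders of the genus expansion and found a
singularity at $y=1$, where $y=|\mu|/2\lambda^2$ and $\mu$ is the Fermi level. They also
found that the Wilson line fails to scale as the bulk predicts when $\lambda\to\infty$ at
fixed $\mu$.

Since then, the exact free energy of the undeformed flux vacua has been obtained
\cite{MS}, momentum deformations with flux have been solved at genus zero \cite{DLOV},
and instanton corrections to the bosonic Sine-Liouville theory have been computed
\cite{inst}. We know of no solution of the winding deformed model with flux, and of no
closed form for its non-perturbative partition function even without flux.

In this paper we obtain both. For every $R$ we show that the partition functions with
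different $f$ obey a closed system of Toda equations, and that the result of \cite{MS}
selects a unique solution. At $R=1/2$ this solution is
\begin{equation}
\frac{Z_f(\mu;t)}{Z_f(\mu;0)}
=\exp\Big(\frac{\mu+if}{2}\,t_1\bar t_1+\frac{\mu-if}{2}\,t_2\bar t_2\Big)\,
\Det(1-K)_{L^2(0,x)},\qquad x=\frac{(t_1+t_2)(\bar t_1+\bar t_2)}{2}. \label{main}
\end{equation}
Here $t_\alpha,\bar t_\alpha$ are the four couplings of the lowest winding modes, and $K$
is a kernel built from the Coulomb wave function with angular momentum $|f|/2$ and charge
$-\mu/2$. For $f=\mu=0$ it is the sine kernel.

This formula changes the picture of \cite{PS} in three ways. For $y>1$ the higher genus
terms do not depend on $\lambda$. The terms found in \cite{PS} come from a boundary
condition which is incompatible with the known dependence on the flux. At $y=1$ the exact
partition function is smooth, and its double scaling limit is the Tracy-Widom
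distribution. Finally, the Wilson line does have the bulk scaling when
$\lambda\to\infty$ at fixed $\mu$ and $f$.

The matrix integral converges only for an ordinary oscillator. As in \cite{KKK,PS}, we
define the inverted oscillator by continuing the differential equations and imposing the
known undeformed free energy. We do not derive this prescription. Given it,
(\ref{main}) is proved below, and its limits follow from standard results which we quote.

Section 2 recalls the model. Section 3 gives the Toda equations, and section 4 their
boundary condition. Section 5 contains the solution at $R=1/2$ and its behavior near
$y=1$, and section 6 treats the black hole limit. The longer proofs are in the appendices.

\section{Review of the deformed matrix model and preliminaries}

We set $\alpha'=1/2$. The model is the $U(N)\times U(N)$ gauged quantum mechanics of a
complex matrix on a circle of radius $R$, with a Chern-Simons term of integer level $f$.
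Give the matrix a real frequency $\omega>0$ and put $q=e^{-2\pi R\omega}$. Integrating it
out leaves the eigenvalues of the two Wilson lines \cite{PS},
\begin{align}
{\cal Z}_N=\frac1{(N!)^2}\oint&\prod_{j}\frac{dz_j}{2\pi iz_j}\frac{d\tilde z_j}{2\pi i\tilde z_j}
\Big(\frac{z_j}{\tilde z_j}\Big)^{f}e^{w(z_j)+\tilde w(\tilde z_j)}\nonumber\\
&\times\prod_{j<k}|z_j-z_k|^2|\tilde z_j-\tilde z_k|^2\prod_{j,k}\frac{q}{|1-qz_j/\tilde z_k|^2},
\end{align}
where $w=\sum_{n\ne0}\lambda_nz^n$ and $\tilde w=\sum_{n\ne0}\tilde\lambda_nz^n$ are finite
sums. Let $Q$ be the operator on $L^2(S^1)$ with $Qz^n=q^{n+1/2}z^n$ for $n\ge0$ and
$Qz^n=0$ for $n<0$. Its kernel is $q^{1/2}/(1-qz/\tilde z)$, and the Cauchy identity gives
\cite{PS}
\begin{equation}
\Xi_f(\mu)\equiv\sum_{N\ge0}e^{2\pi R\mu N}{\cal Z}_N
=\Det\big(1+e^{2\pi R\mu}\,Q\,z^fe^{w}\,Q\,z^{-f}e^{\tilde w}\big). \label{Xi}
\end{equation}

The string theory corresponds to $\omega=i$. Its undeformed partition function is given by
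eqs.\ (3.10) and (3.11) of \cite{MS}. In our notation, with $r=2R$,
\begin{gather}
\log Z_f(\mu;0)=\Omega(|f|+i\mu)+\Omega(|f|-i\mu)-\frac{\pi R}{2}|f|\mu, \label{MS}\\
\Omega(p)=-\int_0^\infty\frac{ds}{s}\Big[\frac{e^{-ps/2}}{4\sinh\frac s2\sinh\frac s{2r}}
-\frac r{s^2}+\frac{rp}{2s}+\Big(\frac{r+r^{-1}}{24}-\frac{rp^2}8\Big)e^{-s}\Big].\nonumber
\end{gather}
The integral representation of $\log\Gamma$ gives the only property of $\Omega$ that we need,
\begin{equation}
e^{\Omega(p+1)-\Omega(p-1)}=\frac{(2R)^{-Rp}}{\sqrt{2\pi}}\,\Gamma\big(\tfrac12+Rp\big). \label{shift}
\end{equation}

\section{Determinant representation and Toda equations with RR flux}

In this section $\omega$ is real. We introduce couplings $t_{\alpha,n}$, $\alpha=1,2$, by
\begin{equation}
\lambda_n\pm\tilde\lambda_n=(q^{-n/2}\mp q^{n/2})(t_{1,n}\pm t_{2,n}), \label{times}
\end{equation}
and, as is usual for $\tau$ functions, include a Gaussian factor independent of $\mu$,
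\begin{equation}
Z_f(\mu;t)=\exp\Big(-\sum_{\alpha}\sum_{n>0}n\,t_{\alpha,n}t_{\alpha,-n}\Big)\,\Xi_f(\mu).
\end{equation}

Consider $L^2(S^1)\otimes\mathbb C^2$ with basis $z^n\otimes e_\alpha$, and call $n$ the
level. Let $h_\alpha=\sum_{n\neq0} t_{\alpha,n}z^n$ and $h={\rm diag}(h_1,h_2)$, and let $h^+$ and
$h^-$ be the parts of $h$ with positive and negative powers of $z$. For a parameter $\nu$
put $\nu_n=\nu-(2n+1)\omega$, and let ${\cal G}$ act on level $n$ by the matrix
$G(\nu_n)$, where
\begin{equation}
G(\mu)=1+e^{\pi R\mu}\epsilon,\qquad \epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \label{Gup}
\end{equation}
Define
\begin{equation}
M=e^{h^+}\,{\cal G}\,e^{-h^-}. \label{M}
\end{equation}
For $l=(l_1,l_2)\in\mathbb Z^2$ and a large cutoff $L$, let $D_l$ be the principal minor of
$M$ on the indices $(n,\alpha)$ with $l_\alpha\le n<L$. We show in appendix \ref{A} that
\begin{equation}
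Z_f(\mu;t)=\lim_{L\to\infty}D_l,\qquad f=l_2-l_1,\quad \mu=\nu-(l_1+l_2)\omega. \label{minor}
\end{equation}
Thus $Z_f$ is a $\tau$ function of the two-component Toda hierarchy \cite{UT}.

From now on we keep only $t_\alpha=t_{\alpha,1}$ and $\bar t_\alpha=t_{\alpha,-1}$. Let
$g(\nu_n)$ be the $2\times2$ Schur complement of the level $n$ block of $M$ with respect
to all higher levels, in the limit $L\to\infty$. By (\ref{minor}),
\begin{equation}
g_{11}(\mu)=\frac{Z_1(\mu)}{Z_0(\mu-\omega)},\qquad
g_{22}(\mu)=\frac{Z_{-1}(\mu)}{Z_0(\mu-\omega)},\qquad
\det g(\mu)=\frac{Z_0(\mu+\omega)}{Z_0(\mu-\omega)}. \label{gZ}
\end{equation}
For constant diagonal matrices $A,B$ write $\partial=\sum A_{\alpha\alpha}\partial_{t_\alpha}$
and $\bar\partial=\sum B_{\alpha\alpha}\partial_{\bar t_\alpha}$. Appendix \ref{B} gives
\begin{align}
\bar\partial\big(\partial g\,g^{-1}\big)(\mu)
&=g(\mu)Bg(\mu-2\omega)^{-1}A-Ag(\mu+2\omega)Bg(\mu)^{-1}, \label{T1}\\
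\partial\bar\partial\log Z_0(\mu)&=-\tr\big[Ag(\mu+\omega)Bg(\mu-\omega)^{-1}\big], \label{T2}\\
\partial_{t_1}\partial_{\bar t_1}\log Z_f(\mu)
&=-\frac{Z_{f+1}(\mu+\omega)Z_{f-1}(\mu-\omega)}{Z_f(\mu)^2}. \label{T3}
\end{align}
The first is the non-abelian Toda equation.

There are also two symmetries. Conjugating $M$ by $c^n$ shows that $g$ and $Z_f$ are
invariant under $(t,\bar t)\to(ct,\bar t/c)$, which is conservation of winding number.
Conjugating by $\epsilon$ exchanges the two gauge groups. It swaps the labels $1$ and $2$ of
the couplings, sends $f\to-f$, and sends $g\to\epsilon g\epsilon^{-1}$.

These equations are closed, in the following sense. A power series solution which conserves winding
number is determined by $g$ and $Z_0$ at $t=0$, provided that no $Z_f$ vanishes there.
To see this, put $t_\alpha=sA_{\alpha\alpha}$ and $\bar t_\alpha=\bar sB_{\alpha\alpha}$, so
that $g=\sum_kg^{(k)}(s\bar s)^k$. The order $(s\bar s)^{k-1}$ of (\ref{T1}) expresses
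$k^2g^{(k)}(g^{(0)})^{-1}$ through lower coefficients, and so fixes $g$. Then (\ref{T2})
gives $Z_0$, (\ref{gZ}) gives $Z_{\pm1}$, and (\ref{T3}) gives all other $Z_f$.

\section{Boundary condition for the inverted oscillator}

The frequency enters (\ref{gZ})--(\ref{T3}) only through the shift of $\mu$. We now put
$\omega=i$ at fixed $t,\bar t$. The partition function is defined as the power series
solution of these equations, with coefficients meromorphic in $\mu$, which has the two
symmetries and the boundary value (\ref{MS}).

At $t=0$ the exchange symmetry forces $g=a+b\,\epsilon$ with scalars $a,b$. From (\ref{gZ}),
(\ref{MS}) and (\ref{shift}),
\begin{equation}
a(\mu)=\frac{(2R)^{iR\mu}}{\sqrt{2\pi}}\,e^{-\pi R\mu/2}\,\Gamma\big(\tfrac12-iR\mu\big),\qquad
a^2+b^2=(2R)^{2iR\mu}\frac{\Gamma(\frac12-iR\mu)}{\Gamma(\frac12+iR\mu)}. \label{a}
\end{equation}
By the reflection formula the second expression equals $a^2(1+e^{2\pi R\mu})$, so
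$b=\pm e^{\pi R\mu}a$. The sign is reversed by conjugation with $\sigma_3$ and does not affect
any $Z_f$. Hence
\begin{equation}
g(\mu)\big|_{t=0}=a(\mu)\big(1+e^{\pi R\mu}\epsilon\big), \label{Ginv}
\end{equation}
and the solution is unique.

To construct it, use (\ref{Ginv}) in place of (\ref{Gup}) in the matrix $M$, and set
\begin{equation}
Z_f(\mu;t)=Z_f(\mu;0)\lim_{L\to\infty}\frac{D_l(t)}{D_l(0)}. \label{sol}
\end{equation}
Appendix \ref{B} shows that each Taylor coefficient is independent of $L$ for large $L$, and
that the minors obey the Toda equations for any $G$. It remains to check that
$Z_f(\mu;0)/D_l(0)$ is independent of $l$. Along $l_1=l_2$ this is the second equation of
(\ref{a}). For $f\ge0$, eqs.\ (\ref{MS}) and (\ref{shift}) give
\begin{equation}
\frac{Z_{f+1}(\mu+i;0)}{Z_f(\mu;0)}=a\big(\mu+i(f+1)\big)=a(\nu_{l_1-1})
=\frac{D_{(l_1-1,\,l_2)}(0)}{D_l(0)},
\end{equation}
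and $f\le0$ follows by symmetry. Only $f=0,\pm1$ were used to find (\ref{Ginv}), so the
agreement with (\ref{MS}) for all other $f$ is a test of the prescription.

T-duality gives a second test. Up to phases and a relabeling of channels, (\ref{Ginv}) is
the exact fermion S-matrix of the type 0B model, eq.\ (4.3) of \cite{MS}, at the dual
energy $R\mu$. Thus (\ref{sol}) has the form of the generating function of momentum
amplitudes \cite{DMP} for two Fermi seas coupled by tunneling. As $\mu\to-\infty$ the
off-diagonal entries of (\ref{Ginv}) are exponentially small. To all orders in $1/\mu$, the
limit in (\ref{sol}) is then a product of two one-component $\tau$ functions, evaluated at
$\mu+if$ and $\mu-if$.

\section{Exact free energy at $R=1/2$}

\subsection{The partition function}

Let $R=1/2$ and let $\mu$ be real. The value $\mu=0$ is reached by continuity. Put
\begin{equation}
\ell=\frac{|f|}2,\qquad \eta=-\frac\mu2,\qquad
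c=\frac{e^{-\pi\eta/2}\,|\Gamma(\ell+1+i\eta)|}{(2\ell)!}.
\end{equation}
The regular Coulomb wave function \cite{DLMF} and its differential equation are
\begin{gather}
\psi(\rho)=\frac{c\,2^\ell}{2\ell+1}\,\rho^{\ell+1}e^{-i\rho}\,{}_1F_1(\ell+1-i\eta;2\ell+2;2i\rho),\label{psi}\\
\psi''=V\psi,\qquad V=\frac{\ell(\ell+1)}{\rho^2}+\frac{2\eta}\rho-1. \label{ode}
\end{gather}
With $\varphi=\psi'+\ell\psi/\rho$, define
\begin{equation}
K(\rho,\rho')=\frac{\psi(\rho)\varphi(\rho')-\varphi(\rho)\psi(\rho')}{\pi(\rho-\rho')},\qquad
E(x)=\Det(1-K)_{L^2(0,x)}. \label{K}
\end{equation}
Our main result is that {\it the solution (\ref{sol}) is given by (\ref{main}) with this
kernel, for every integer $f$ and all four couplings}. The proof is in appendix \ref{C}.

The kernel is $(\rho\rho')^\ell$ times an entire function, so $E(x)$ is entire and the expansion
in the couplings converges everywhere. By (\ref{times}),
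$x=\frac18(\lambda_1+\tilde\lambda_1)(\lambda_{-1}+\tilde\lambda_{-1})$, which is
non-negative for a real deformation. The factor relating $\lambda_1-\tilde\lambda_1$ to
$t_1-t_2$ is $2\cos\pi R$. It vanishes at $R=1/2$, so holding $t_1-t_2$ fixed is a
renormalization of this coupling.

The kernel (\ref{K}) is the confluent hypergeometric kernel \cite{BO,DKV}. Its usual form
follows from (\ref{contig}) below. It is the limit of the correlation kernel of $n$ angles in $(0,2\pi)$
with density proportional to
\begin{equation}
\prod_{j<k}\sin^2\frac{\theta_j-\theta_k}2\ \prod_j\Big(\sin\frac{\theta_j}2\Big)^{2\ell}e^{\eta\theta_j}, \label{CJ}
\end{equation}
in the variable $\rho=n\theta/2$. For $x\ge0$, $E(x)$ is the limit of the probability that no
angle lies in $(0,2x/n)$.

It is known that such determinants are Painlev\'e V $\tau$ functions \cite{TW1,BD}. In our variables
(see appendix \ref{C}), $\sigma=x\,\partial_x\log E$ obeys
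\begin{equation}
(x\sigma'')^2+4(x\sigma'-\sigma)\big(x\sigma'-\sigma+\sigma'^2+\mu\sigma'\big)=f^2\sigma'^2. \label{PV}
\end{equation}

\subsection{Comparison with the genus expansion}

The case treated in \cite{PS} is $f=0$ and $t_\alpha=\bar t_\alpha=\lambda$. For these
couplings and any $f$, the free energy $F=\log Z_f$ is
\begin{equation}
F(\lambda)-F(0)=\mu\lambda^2+\log E(2\lambda^2). \label{Fsym}
\end{equation}
For $f=0$ this is even in $\mu$. Indeed, the reflection $\theta\to2\pi+2x/n-\theta$ in
(\ref{CJ}) shows that $e^{-\eta x}E(x)$ is even in $\eta$. Using $K(0,0)=c^2/\pi$, or directly
from (\ref{T2}), we find for $f=0$
\begin{equation}
F(\lambda)-F(0)=-\mu\coth\frac{\pi\mu}2\ \lambda^2+O(\lambda^4). \label{two}
\end{equation}
The leading term $-|\mu|\lambda^2$ agrees with \cite{PS}. However, the genus one term
$-\frac14\log(1-1/y)$ of \cite{PS} would add $\lambda^2/2|\mu|$, which is absent from (\ref{two}).

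The difference lies in the boundary condition. For equal couplings $M$ commutes with
$\epsilon$. Hence $Z_0=Z_+Z_-$ as in \cite{PS}, and the eigenvalues of $g$ are
$Z_\pm(\mu+\omega)/Z_\pm(\mu-\omega)$. Computing $\tr g$ from (\ref{gZ}) gives the identity
\begin{equation}
2Z_1(\mu)=Z_+(\mu+\omega)Z_-(\mu-\omega)+Z_-(\mu+\omega)Z_+(\mu-\omega). \label{split}
\end{equation}
The free energy without flux fixes only the product $Z_+Z_-$ at $\lambda=0$. Eq.\
(\ref{split}) shows that the way it splits is tied to the vacuum with one unit of flux.
By (\ref{Ginv}) the two eigenvalues are $a(1\pm ie^{\pi R\mu})$, so
$\partial_\mu^2\log Z_+$ and $\partial_\mu^2\log Z_-$ must have the same expansion in $1/\mu$. The
boundary values used in \cite{PS} differ by a series in odd powers of $1/\mu$. They give the
correct $Z_0$, but not the correct $Z_1$.

\subsection{The point $y=1$}

We now take $\mu\to-\infty$ at fixed $f$, with $x>0$ and $y=|\mu|/x$. For $f=0$ and equal couplings, the results
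carry over to $\mu\to+\infty$ by the symmetry above. We use the Airy approximation at the
turning point (\cite{DLMF}, \S33.12). At $\rho_s=|\mu|-|\mu|^{1/3}s$,
\begin{equation}
\psi(\rho_s)=\sqrt\pi\,|\mu|^{1/6}\big(\Ai(s)+o(1)\big),\qquad
\psi'(\rho_s)=-\sqrt\pi\,|\mu|^{-1/6}\big(\Ai'(s)+o(1)\big), \label{airy}
\end{equation}
uniformly for bounded $s$.

\vspace{3mm}
\noindent{\it (i) $y>1$}
\vspace{2mm}

Let $J=\psi\psi'$, so that $J(0)=0$. From (\ref{ode}) and (\ref{K}),
\begin{equation}
J'=\psi'^2+V\psi^2,\qquad
\pi K(\rho,\rho)=\psi'^2-\Big(\frac{\ell^2}{\rho^2}+\frac{|\mu|}\rho-1\Big)\psi^2.
\end{equation}
For $\rho\le|\mu|$ these imply $J'\ge\pi K(\rho,\rho)$ and $J'\ge2\sqrt{|\mu|/\rho-1}\,J$. The
probability of finding a point in $(0,x)$ is at most the expected number of points.
Therefore, for $y\ge1$,
\begin{equation}
0\le1-E(x)\le\int_0^xK(\rho,\rho)\,d\rho\le\frac{J(x)}\pi\le\frac{J(|\mu|)}\pi\,e^{-|\mu|S(y)}, \label{bound}
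\end{equation}
where
\begin{equation}
S(y)=2\int_{1/y}^1\sqrt{\frac1u-1}\;du=2\Big(\arccos\frac1{\sqrt y}-\frac{\sqrt{y-1}}y\Big).
\end{equation}
By (\ref{airy}), $J(|\mu|)$ stays bounded. Thus for $y>1$ the exponential factor in
(\ref{main}) is the whole dependence on the couplings, to all orders in the genus expansion
and for every flux. The exponent $S(y)$ decreases from $\pi$ at $y=\infty$ to zero at $y=1$.

\vspace{3mm}
\noindent{\it (ii) $y\to1$}
\vspace{2mm}

The double scaling limit is
\begin{equation}
\lim_{\mu\to-\infty}E\big(|\mu|-|\mu|^{1/3}s\big)=\Det(1-K_{\rm Ai})_{L^2(s,\infty)}\equiv F_2(s), \label{TW}
\end{equation}
where $K_{\rm Ai}(s,s')=[\Ai(s)\Ai'(s')-\Ai'(s)\Ai(s')]/(s-s')$. To prove it, fix
$T>\max(s,0)$. By (\ref{airy}) and (\ref{ode}), $|\mu|^{1/3}K(\rho_s,\rho_{s'})$ tends to
$K_{\rm Ai}(s,s')$ uniformly on bounded sets. So the gap probability of $(\rho_T,\rho_s)$ tends
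to $\Det(1-K_{\rm Ai})_{L^2(s,T)}$. It differs from $E(\rho_s)$ by at most $1-E(\rho_T)$. By
(\ref{bound}) this is at most $J(\rho_T)/\pi$, which tends to $-\Ai(T)\Ai'(T)$. Letting
$T\to\infty$ gives (\ref{TW}).

The function $F_2$ is the Tracy-Widom distribution \cite{TW2}. It obeys
$(\log F_2)''=-u^2$, where $u''=su+2u^3$ and $u\sim\Ai(s)$ as $s\to+\infty$. It has
$\log F_2\sim-|s|^3/12$ as $s\to-\infty$. The special role of $y=1$ noticed in \cite{PS} is
therefore real, and its scaling function is that of the third order Gross-Witten-Wadia
transition. A transition of this type was proposed as the passage from strings to black
holes in AdS in \cite{AGLW}.

\section{Black hole limit and Wilson line}

We now send $\lambda\to\infty$ in (\ref{Fsym}) at fixed $\mu$ and $f$. The large gap
asymptotics for the limit of (\ref{CJ}) were proved by Li and Valk\'o \cite{LV}. For their
parameters $\beta=2$, $\delta=\ell+i\eta$ and gap length $2x$, the result is
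\begin{equation}
\log E(x)=-\frac{x^2}8+\eta x+\Big(\ell^2-\eta^2-\frac14\Big)\log x+{\rm const}+o(1). \label{LV}
\end{equation}
The three coefficients can be checked by substitution in (\ref{PV}). The linear term cancels
in (\ref{Fsym}), and we obtain
\begin{equation}
F(\lambda)=-\frac{\lambda^4}2+\frac{f^2-\mu^2-1}2\log\lambda+{\rm const}+o(1). \label{BH}
\end{equation}
The power $\lambda^4$ was found at genus zero without flux in \cite{Yin}.

For $f=\mu=0$ we have $\psi=\sin\rho$, and $E(2\lambda^2)$ is the determinant of the kernel
$\sin(\rho-\rho')/\pi(\rho-\rho')$ on $(-\lambda^2,\lambda^2)$. Dyson's expansion \cite{Dyson},
proved in \cite{sine}, becomes the genus expansion in the black hole limit,
\begin{equation}
F(\lambda)-F(0)=-\frac{\lambda^4}2-\frac12\log\lambda+\frac{\log2}{12}+3\zeta'(-1)
+\frac1{32\lambda^4}+\frac5{128\lambda^8}+\cdots.
\end{equation}
The string coupling is therefore $g_s\sim\lambda^{-2}$.

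The Wilson line is $\langle W\rangle\sim\partial_\lambda F$, so we need to differentiate
(\ref{LV}). The density (\ref{CJ}) is log-concave on the set of ordered angles. By
Pr\'ekopa's theorem \cite{Prekopa} the probability that the smallest angle exceeds $2x/n$ is
log-concave in $x$, and hence $\log E$ is concave. Its derivative lies between the forward and
backward difference quotients of any fixed step. Applying (\ref{LV}) and then shrinking the
step gives $(\log E)'=-x/4+\eta+o(1)$. Thus
\begin{equation}
\partial_\lambda F=-2\lambda^3+o(\lambda),\qquad \langle W\rangle\sim g_s^{-3/2}.
\end{equation}
This is the power obtained in \cite{PS} from a string wrapping the cigar. There the matrix
model reproduced it only when $\mu$ was scaled with $\lambda^2$. The exact solution reproduces it at
fixed $\mu$ and for every flux. This is a check of one exponent, and not a derivation
of the duality.

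\appendix

\section{Determinant representation}\label{A}

We prove (\ref{minor}) with a factorization familiar from Toeplitz determinants \cite{BW}.
Let $\hat qz^n=q^{n+1/2}z^n$ for all $n$. All symbols below are holomorphic on
$\mathbb C\setminus\{0\}$. Their Fourier coefficients decay faster than any exponential, so
the matrix products converge absolutely.

Write $M=e^{-h^-}{\cal M}\,e^{h^+}$ with ${\cal M}=e^h{\cal G}e^{-h}$. By (\ref{times}),
$w(z)=h_1(q^{-1/2}z)-h_2(q^{1/2}z)$, and $\tilde w$ is the same with $1\leftrightarrow2$.
Since $\hat q^{1/2}\phi(z)\hat q^{-1/2}=\phi(q^{1/2}z)$ for any symbol $\phi$,
\begin{equation}
{\cal M}=\begin{pmatrix}1&\kappa\,\hat q^{1/2}e^{w}\hat q^{1/2}\\
-\kappa\,\hat q^{1/2}e^{\tilde w}\hat q^{1/2}&1\end{pmatrix},\qquad \kappa=e^{\pi R\nu}.
\end{equation}
Let $\Pi_k$ project on the levels $n\ge k$, and let $\Pi={\rm diag}(\Pi_{l_1},\Pi_{l_2})$. On
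the range of $\Pi$, the operator $\Pi{\cal M}\Pi-1$ is trace class. Using
$\hat q\,\Pi_k=q^kz^kQz^{-k}$ and (\ref{Xi}),
\begin{equation}
\Det(\Pi{\cal M}\Pi)=\Det\big(1+\kappa^2\,\hat q\,\Pi_{l_1}e^w\,\hat q\,\Pi_{l_2}e^{\tilde w}\big)=\Xi_f(\mu).
\end{equation}

The operators $T_\pm=\Pi e^{\pm h^\pm}\Pi$ are lower and upper unitriangular, respectively,
and $\Pi M\Pi=T_-(\Pi{\cal M}\Pi)T_+$. Multiplying by $T_+^{-1}$ on the left and by $T_-^{-1}$ on
the right does not change the leading principal minors. Hence $D_l$ is such a minor of
\begin{equation}
\big[T_+^{-1}T_-\,(\Pi{\cal M}\Pi)\,T_-^{-1}T_+\big]\,\big[T_+^{-1}T_-T_+T_-^{-1}\big].
\end{equation}
Both factors differ from $1$ by trace class operators. So the minors converge to the product of
their Fredholm determinants, locally uniformly in the couplings. The first determinant is $\Xi_f(\mu)$.
For the second we use $\Det(e^Xe^Ye^{-X}e^{-Y})=e^{\tr[X,Y]}$, which holds for bounded $X,Y$ with
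trace class commutator. It gives $\exp(-\sum_\alpha\sum_{n>0}nt_{\alpha,n}t_{\alpha,-n})$, and
(\ref{minor}) follows.

\section{Derivation of the Toda equations}\label{B}

Here the $G(\nu_n)$ are any invertible matrices with nonzero diagonal entries, and we work
with formal power series in $t,\bar t$. Let $I$ be the index set of $D_l$. The Cauchy-Binet
formula gives
\begin{equation}
\frac{D_l(t)}{D_l(0)}=\sum_{X,Y}\det(e^{h^+})_{IX}\ \frac{\det{\cal G}_{XY}}{\det{\cal G}_{II}}\ \det(e^{-h^-})_{YI}. \label{CB}
\end{equation}
At order $d$ in $t$, the sets $X$ and $Y$ are obtained from $I$ by lowering levels by $d$
steps in total. They agree with $I$ at the levels $n\ge\max l_\alpha+d$, and these levels cancel
from (\ref{CB}). So this order is independent of $L$ once $L\ge\max l_\alpha+d$. The same
argument applies to the entries of $g$, which are ratios of minors.

We have $\partial M=AzM$ and $\bar\partial M=-MBz^{-1}$. Thus $\partial_{t_1}$ replaces the row
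$(n,1)$ of $M$ by the row $(n-1,1)$. In $D_l$ this repeats a row unless $n=l_1$. The same holds
for $-\partial_{\bar t_1}$ and the columns. Jacobi's identity for the rows and columns
$(l_1-1,1)$ and $(l_1,1)$ then reads
\begin{equation}
D_l\,\partial_{t_1}\partial_{\bar t_1}D_l-\partial_{t_1}D_l\,\partial_{\bar t_1}D_l
=-D_{(l_1-1,\,l_2)}D_{(l_1+1,\,l_2)},
\end{equation}
which is (\ref{T3}).

On the levels $n<L$, factorize $M={\cal U}g{\cal L}$. Here ${\cal U}$ and ${\cal L}$ are block
upper and lower unitriangular, and $g$ is block diagonal. Its blocks $g_n$ are the Schur
complements. Take the block $(n,n)$ of ${\cal U}^{-1}\partial M{\cal L}^{-1}g^{-1}$ and the block
$(n,n+1)$ of ${\cal U}^{-1}\bar\partial M{\cal L}^{-1}g^{-1}$. For $n<L-1$ they give
\begin{equation}
\partial g_n\,g_n^{-1}=A\,{\cal U}_{n-1,n}-{\cal U}_{n,n+1}A,\qquad
\bar\partial\,{\cal U}_{n,n+1}=-g_nBg_{n+1}^{-1}.
\end{equation}
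Together these imply (\ref{T1}). The row replacement rule also gives
$\partial\log D_{(n,n)}=\tr(A\,{\cal U}_{n-1,n})$, and applying $\bar\partial$ gives (\ref{T2}).

\section{Proof of the formula at $R=1/2$}\label{C}

By the exchange symmetry we may assume $f\ge0$. We take $\mu\ne0$.

\vspace{3mm}
\noindent{\it (i) Reduction to a finite determinant}
\vspace{2mm}

Put $a_n=a(\nu_n)$, $\Lambda=-i\nu/2$ and $\kappa=e^{\pi\nu/2}$. At $R=1/2$ the matrix
(\ref{Ginv}) at level $n$ is $a_n\sigma_3^nC\sigma_3^n$, where
\begin{equation}
C=\begin{pmatrix}1&-i\kappa\\ i\kappa&1\end{pmatrix},\qquad \frac{a_{n-1}}{a_n}=-i(\Lambda-n).
\end{equation}
Conjugation by $\sigma_3^n$ only reverses the signs of $t_2$ and $\bar t_2$. We now treat
$\Lambda$ and $\kappa$ as independent, with $\kappa^2\ne1$. At order $d$, the middle factor in
(\ref{CB}) is a function of $\kappa$ times $d$ ratios $a_{n-1}/a_n$. Every Taylor coefficient
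of (\ref{CB}) is therefore a polynomial in $\Lambda$, and it suffices to compute it when
$\Lambda$ is a large integer.

For such $\Lambda$ choose $L=\Lambda$ and label the levels by $m=L-1-n\ge0$. Then
$a_n\propto(-i)^mm!$, and the entries of $M$ can be summed with
\begin{equation}
\sum_m\frac{u^{m-j}}{(m-j)!}\,m!\,\frac{v^{m-k}}{(m-k)!}=\partial_u^j\partial_v^ke^{uv}.
\end{equation}
Up to a factor independent of the couplings, $D_l$ becomes
\begin{equation}
{\cal W}(u,v)=\det\Big[C_{\alpha\beta}\,\partial_z^j\big(z^ke^{v_\beta z}\big)\big|_{z=u_\alpha}\Big],
\qquad 0\le j<N_\alpha,\quad 0\le k<N_\beta,
\end{equation}
where $N_\alpha=\Lambda-l_\alpha$, $u=(t_1,-t_2)$ and $v=(i\bar t_1,-i\bar t_2)$. Note that
$N_1-N_2=f$.

\vspace{3mm}
\noindent{\it (ii) Evaluation of the determinant}
\vspace{2mm}

Let $K_{N}^{\rm Lag}$ be the Christoffel-Darboux kernel of the first $N$ Laguerre polynomials with
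weight $s^fe^{-s}$. We claim that
\begin{equation}
\frac{{\cal W}(u,v)}{{\cal W}(0,0)}=e^{N_1u_1v_1+N_2u_2v_2}\,
\Det\big(1-\gamma K^{\rm Lag}_{N_2}\big)_{L^2(0,\xi)}, \label{lemma}
\end{equation}
with $\xi=(u_1-u_2)(v_1-v_2)$ and $\gamma=1/(1-\kappa^{-2})$. This is close to the
relation between random words and the Laguerre ensemble in \cite{TW3}. We give a direct proof.

Shifting both $u_\alpha$ by $u_0$ multiplies ${\cal W}$ by $e^{u_0(N_1v_1+N_2v_2)}$, as one sees by
triangular column operations. The same holds with $u\leftrightarrow v$. Together with invariance under opposite
rescalings of $u$ and $v$, this gives
\begin{equation}
{\cal W}(u,v)=e^{N_1u_1v_1+N_2u_2v_2-N_1\xi}\ {\cal W}\big((\xi,0),(1,0)\big).
\end{equation}
In the last determinant the block $\alpha=\beta=1$ is a Wronskian equal to
$e^{N_1\xi}\prod_{j<N_1}j!$, and the block $\alpha=\beta=2$ is ${\rm diag}(j!)$. The Schur
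complement of the first block is ${\rm diag}(j!)(1-\kappa^2{\cal R})$, where ${\cal R}$ acts on
polynomials $p$ of degree less than $N_2$ as follows. Let $\tilde p$ be the Taylor polynomial of
$e^{-z}p(z)$ at $z=\xi$ of degree less than $N_1$. Then ${\cal R}p$ is the Taylor polynomial of
$e^z\tilde p(z)$ at $z=0$ of degree less than $N_2$. Since ${\cal R}=1$ at $\xi=0$, it remains to
evaluate
\begin{equation}
\frac{\det(1-\kappa^2{\cal R})}{(1-\kappa^2)^{N_2}}=\det\big(1-\gamma(1-{\cal R})\big).
\end{equation}

Taylor's formula gives
\begin{equation}
p(z)-e^z\tilde p(z)=\int_\xi^z\frac{e^z(z-s)^{N_1-1}}{(N_1-1)!}\,e^{-s}(\partial_s-1)^{N_1}p(s)\,ds.
\end{equation}
The part of the integral from $0$ to $z$ is $O(z^{N_1})$. It does not contribute, because
$N_2\le N_1$. For $j<N_2$, the coefficient of $z^j$ in $-e^z(z-s)^{N_1-1}/(N_1-1)!$ has the
form $s^fr_j(s)$, where $r_j$ is a polynomial of degree less than $N_2$. With
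$p_k=(\partial_s-1)^{N_1}s^k$ we obtain
\begin{equation}
(1-{\cal R})_{jk}=\int_0^\xi r_j(s)\,p_k(s)\,s^fe^{-s}ds.
\end{equation}
The entries of ${\cal R}$ are $e^{-\xi}$ times polynomials in $\xi$, so they vanish as
$\xi\to+\infty$. Hence $r_j$ and $p_k$ are dual bases for the weight $s^fe^{-s}$ on
$(0,\infty)$, and $\sum_kp_k(s)r_k(s')$ is the reproducing kernel of the polynomials of degree less
than $N_2$. The identity $\det(1-XY)=\det(1-YX)$ now gives (\ref{lemma}).

\vspace{3mm}
\noindent{\it (iii) Continuation in $\Lambda$}
\vspace{2mm}

With $P_N(s)=e^{-s/2}{}_1F_1(-N;f+1;s)$, the Christoffel-Darboux formula is
\begin{equation}
K_N^{\rm Lag}(s,s')=\frac{N(N+1)\cdots(N+f)}{(f!)^2}\,(ss')^{f/2}\,
\frac{P_{N-1}(s)P_N(s')-P_N(s)P_{N-1}(s')}{s-s'}. \label{Lag}
\end{equation}
Each Taylor coefficient of the right side of (\ref{lemma}) is thus a polynomial in $\Lambda$.
It follows that this right side equals the limit in (\ref{sol}) for every $\Lambda$. By
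(\ref{minor}), the physical values are
\begin{equation}
N_1=\ell+i\eta,\qquad N\equiv N_2=-\ell+i\eta,\qquad \kappa^2=(-1)^fe^{-2\pi\eta},\qquad \xi=2ix.
\end{equation}
The exponential in (\ref{lemma}) is then the one in (\ref{main}).

To identify the kernel, put $s=2i\rho$. Differentiate $\rho^\ell e^{\pm i\rho}\psi$ using
(\cite{DLMF}, \S13.3)
\begin{align*}
\partial_s\big[s^{b-1}{}_1F_1(a;b;s)\big]&=(b-1)s^{b-2}{}_1F_1(a;b-1;s),\\
\partial_s\big[s^{b-1}e^{-s}{}_1F_1(a;b;s)\big]&=(b-1)s^{b-2}e^{-s}{}_1F_1(a-1;b-1;s).
\end{align*}
The result is
\begin{equation}
c\,(2\rho)^\ell P_{N-1}(2i\rho)=\varphi+i\psi,\qquad c\,(2\rho)^\ell P_{N}(2i\rho)=\varphi-i\psi. \label{contig}
\end{equation}
The reflection formula gives $N(N+1)\cdots(N+f)=|\Gamma(\ell+1+i\eta)|^2\sin(\pi N)/\pi$.
Substituting in (\ref{Lag}),
\begin{equation}
K_N^{\rm Lag}\,ds=2i^{f+1}e^{\pi\eta}\sin(\pi N)\,K\,d\rho
=\big(1-(-1)^fe^{2\pi\eta}\big)K\,d\rho=\gamma^{-1}K\,d\rho.
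\end{equation}
The factor $\gamma$ cancels, and (\ref{main}) is proved.

Finally, for positive integer $N$ and any $\gamma$, the function
$\sigma=\xi\partial_\xi\log\Det(1-\gamma K_N^{\rm Lag})_{L^2(0,\xi)}$ obeys \cite{TW1}
\begin{equation}
(\xi\sigma_{\xi\xi})^2=(\sigma-\xi\sigma_\xi)\big(\sigma-\xi\sigma_\xi+4\sigma_\xi^2+2(2N+f)\sigma_\xi\big)+f^2\sigma_\xi^2.
\end{equation}
At each order in $\xi$ this is a polynomial identity in $N$, so it holds for all $N$. Setting
$\xi=2ix$ and $2N+f=-i\mu$ gives (\ref{PV}).

\end{document}
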